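\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\wl}{w_{\mathrm{list}}}
\newcommand{\wb}{w_{\mathrm{bin}}}
\newcommand{\wg}{w_{\mathrm{gr}}}

\begin{document}

\title{Factors in random graphs from Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson, Kahn and Vu found the threshold for a random graph to have an
$H$-factor, for every strictly balanced graph $H$. We give a short,
self-contained proof. It starts from Hall's theorem for a random bipartite
graph and reaches $G(n,p)$ by two comparisons, one using Jensen's inequality
and the other a union bound.

The same comparisons give the number of factors, the bound for arbitrary $H$,
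and the hypergraph versions, including the solution of Shamir's problem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$ with $v$ vertices and $m\ge1$ edges. An \emph{$H$-factor} of a
graph $G$ is a set of vertex-disjoint copies of $H$ in $G$ that together cover
$V(G)$. Copies need not be induced, and \emph{the number $n$ of vertices of $G$
will always be a multiple of $v$}. We write $th_H(n)$ for a threshold for the
random graph $G(n,p)$ to have an $H$-factor: the probability of a factor tends
to $1$ when $p/th_H(n)\to\infty$ and to $0$ when $p/th_H(n)\to0$.

The expected number of copies of $H$ at a given vertex has order $n^{v-1}p^m$.
Until this reaches order $\log n$, some vertex is likely to lie in no copy
\cite{Ruc,Spe}. A dense part of $H$ may cause further delay, and the following
definition is designed to exclude this. Here $v(\cdot)$ and $e(\cdot)$ count
vertices and edges.

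\begin{definition}
For a graph $F$ with $v(F)\ge2$, put $d(F)=e(F)/(v(F)-1)$. Let $d^*(H)$ be the
largest value of $d(F)$ over such subgraphs $F$ of $H$. Call $H$ \emph{strictly
balanced} if this value is attained only at $F=H$.
\end{definition}

The threshold for a single edge was found by Erd\H{o}s and R\'enyi \cite{ER},
and further cases were settled in \cite{AY,Ruc}. Triangle factors, and Shamir's
problem on perfect matchings in random hypergraphs, proved much harder; see
\cite{SS,Kri,Kim}. Johansson, Kahn and Vu \cite{JKV} solved both, and determined
$th_H$ for all strictly balanced $H$. They followed the number of factors as
edges are deleted, using entropy, martingales and concentration of polynomials.

The simplest route previously available, to our knowledge, has two stages.
First, Shamir's problem is solved by the theorem of Frankston, Kahn, Narayanan
and Park \cite{FKNP} or that of Park and Pham \cite{PP}. These rest on an
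iterated fragmentation argument originating in \cite{ALWZ}, of which Tran and Vu
\cite{TV} give a very short version. Applied directly to $H$-factors, they give
$\log n$ where $(\log n)^{1/m}$ is wanted. So, second, one embeds a binomial
random hypergraph among the copies of $H$ in $G(n,p)$. This coupling is due to
Riordan \cite{Rio}, and was extended in \cite{Hec,BHKMP}. It tests copies one by
one and bounds the chance of each, given all earlier answers, using Harris'
inequality and an analysis of the configurations in which some copies force
another.

We keep Riordan's idea of passing through a binomial hypergraph, but replace
both stages. The first becomes a reduction to \emph{bipartite} matching
(Sections \ref{Lists} and \ref{Stars}); we believe this reduction is new. The
second becomes a comparison made one edge at a time, with no history to
condition on (Section \ref{Edges}). The upper bound on $th_H$ then uses only
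Hall's theorem, Jensen's inequality and first moment estimates. We lose constant
factors, as \cite{JKV} does, so we do not recover the sharp thresholds of
\cite{Kahn,Rio,Hec,BHKMP}.

Several of our tools are borrowed. Comparing two models by exchanging their
random variables one piece at a time is McDiarmid's method \cite{McD}. His
inequality says that independent copies are better than copies that share edges;
Section \ref{Edges} reverses this at the price of a constant. Random thinning of
the copies appears in \cite{Rio}. The verification of Hall's condition in
Section \ref{Lists} is of the kind used by Walkup \cite{Wal}, and the convexity
inequality in Section \ref{Stars} is the classical one for counting complete
multipartite hypergraphs (cf.\ \cite{Erd,Sid}).

\section{Results}

All the statements in this section are due to Johansson, Kahn and Vu
\cite[Section 2]{JKV}; only the proofs are ours. The main one is the following.

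\begin{theorem}\label{main}
If $H$ is strictly balanced, then
\[
th_H(n)=\Theta\bigl(n^{-1/d(H)}(\log n)^{1/m}\bigr).
\]
\end{theorem}

For the counting version, let $\Phi(G)$ be the number of $H$-factors of $G$, and
put
\[
\mu(n,p)=(n^{v-1}p^m)^{n/v}.
\]

\begin{theorem}\label{count}
For each strictly balanced $H$ there is a constant $c$ with the following
property. For every $K$ there is a $C$ such that, if $n$ is large and
$p\ge Cn^{-1/d(H)}(\log n)^{1/m}$, then with probability at least $1-n^{-K}$,
\[
e^{-cn}\mu(n,p)\le\Phi(G(n,p))\le e^{cn}\mu(n,p).
\]
\end{theorem}

As $c$ does not depend on $K$, the failure probability is $n^{-\omega(1)}$ when
$p=\omega(n^{-1/d(H)}(\log n)^{1/m})$. Thus Theorem \ref{count} contains both
Theorem 2.3 and Theorem 2.4 of \cite{JKV}.

\begin{theorem}\label{general}
Every $H$ satisfies $th_H(n)=O(n^{-1/d^*(H)+o(1)})$.
\end{theorem}

All our definitions make sense for $r$-uniform hypergraphs, with $G(n,p)$
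replaced by the hypergraph on $[n]$ in which each $r$-set is an edge
independently with probability $p$.

\begin{theorem}\label{hyper}
For each fixed $r\ge2$, Theorems \ref{main}--\ref{general} hold for $r$-uniform
hypergraphs.
\end{theorem}

\begin{corollary}\label{shamir}
The function $n^{1-r}\log n$ is a threshold for the random $r$-uniform
hypergraph to have a perfect matching.
\end{corollary}

\noindent\textbf{Notation and conventions.}
Since it costs nothing, from now on $H$ is an $r$-uniform hypergraph on
$[v]=\{1,\dots,v\}$ with $m\ge1$ edges, and $G$ is the random $r$-uniform
hypergraph just described. The reader may take $r=2$. For $I\subseteq[v]$ we
write $e(I)$ for the number of edges of $H$ inside $I$. We put $N=n/v$, and
assume that $n$ is large in terms of all constants. Implied constants never
depend on $n$ or $p$. Logarithms are natural, and $0^0=1$. A \emph{$q$-coin} is
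a random variable equal to $1$ with probability $q$ and to $0$ otherwise.

\section{Outline}\label{Outline}

Here we prove the upper bound in Theorem \ref{main}, assuming three lemmas. We
will use only two properties of $p$:
\begin{gather}
n^{v-1}p^m\ge C\log n,\label{whole}\\
n^{|I|-1}p^{e(I)}\ge n^{\eps}
\quad\text{for all $I\subsetneq[v]$ with $e(I)\ge1$.}\label{part}
\end{gather}

\begin{theorem}\label{exist}
For any $H$ and $\eps,K>0$ there is a $C$ such that, under \eqref{whole} and
\eqref{part}, $G$ has an $H$-factor with probability $1-O(n^{-K})$.
\end{theorem}

Suppose $H$ is strictly balanced and $p\ge Cn^{-1/d(H)}(\log n)^{1/m}$ with
$C\ge1$. Then \eqref{whole} holds. So does \eqref{part}, with $\eps=1/m$,
because $|I|-1-e(I)(v-1)/m$ is a positive multiple of $1/m$. Thus Theorem
\ref{exist} gives the upper bound in Theorem \ref{main}.

Split $[n]$ into parts $V_1,\dots,V_v$ of size $N$, and let
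$T=V_1\times\dots\times V_v$. A tuple $t\in T$, which we also regard as a set of
vertices, carries a copy $H_t$ of $H$ in which $t_i$ plays the role of $i$. A
\emph{perfect matching} of $T$ is a set of $N$ disjoint tuples. For
$w:T\to\{0,1,2,\dots\}$ put
\[
Z(w)=\sum_M\prod_{t\in M}w(t),
\]
where $M$ runs over the perfect matchings of $T$. We compare three random
choices of $w$. They depend on positive integer constants $k$ and $L$, to be
specified in the lemmas.

\medskip\noindent\emph{The list model.}
Let $\ell$ be the power of $2$ with $\log(en)\le\ell<2\log(en)$. Call the
vertices of $V_v$ \emph{roots}, and divide them into classes
$B_1,\dots,B_{v-1}$, each of size at least $N/v$. For each $i<v$, each root $b$
draws a list of uniformly random elements of $V_i$, all draws being independent.
This list has length $k\ell$ if $b\in B_i$, and length $k$ otherwise. Let
$A_i(b,x)$ be the number of times $x$ occurs in it, and set
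\[
\wl(x_1,\dots,x_{v-1},b)=\prod_{i<v}A_i(b,x_i).
\]
A perfect matching of $T$ amounts to a bijection $V_v\to V_i$ for each $i<v$.
Hence, with $\per$ denoting the permanent,
\begin{equation}\label{product}
Z(\wl)=\prod_{i<v}\per A_i,
\end{equation}
and we have $v-1$ separate bipartite matching problems. Long lists are needed to
cover $V_i$. The point of the classes is that each root has only one long list,
so the total weight of the tuples at a root is just
\[
D=k^{v-1}\ell=O(\log n).
\]

\medskip\noindent\emph{The binomial model.}
The values $\wb(t)$ are independent $\pi$-coins, where $\pi=2D/N^{v-1}$.

\medskip\noindent\emph{The graph model.}
Put
\begin{equation}\label{rho}
\rho=\pi\Bigl(\frac Lp\Bigr)^m=\frac{2DL^m}{N^{v-1}p^m}.
\end{equation}
Given $k$ and $L$, we choose $C$ so that \eqref{whole} implies $\rho\le1$. Take
$\rho$-coins $\zeta_t$ ($t\in T$), independent of each other and of $G$, and set
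\[
\wg(t)=\zeta_t\mathbf 1_{\{H_t\subseteq G\}}.
\]
Clearly $Z(\wg)>0$ implies that $G$ has an $H$-factor.

\begin{lemma}\label{listlemma}
There is a $k=k(v,K)\ge K+1$ for which
\[
\Pr(Z(\wl)=0)=O(n^{-K}).
\]
\end{lemma}

\begin{lemma}\label{starlemma}
For every $s\in[0,1]$,
\[
\E s^{Z(\wb)}\le\E s^{Z(\wl)}+Ne^{-D}.
\]
\end{lemma}

\begin{lemma}\label{edgelemma}
There is an $L=L(H,\eps,K)$ such that, if $\rho\le1$ and \eqref{part} holds,
then for every $s\in[0,1]$,
\[
\E s^{Z(\wg)}\le\E s^{Z(\wb)}+n^{-K}.
\]
\end{lemma}

Since $D\ge(K+1)\log n$, the last two lemmas give
\begin{equation}\label{compare}
\E s^{Z(\wg)}\le\E s^{Z(\wl)}+2n^{-K}\qquad(0\le s\le1).
\end{equation}
At $s=0$ this reads $\Pr(Z(\wg)=0)\le\Pr(Z(\wl)=0)+2n^{-K}$, and Theorem
\ref{exist} follows from Lemma \ref{listlemma}.\qed

\medskip
The three lemmas are proved in Sections \ref{Lists}--\ref{Edges}, and the lower
bound in Section \ref{Lower} completes the proof of Theorem \ref{main}. Section
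\ref{Counting} counts factors by using \eqref{compare} with $s>0$, and Section
\ref{Extensions} collects the remaining statements. An appendix shows that the
constant $c$ in Theorem \ref{count} can be taken independent of $K$.

\section{Lists}\label{Lists}

In this section we prove Lemma \ref{listlemma}. Fix $i<v$, and write $k\ell_b$
for the length of the list of $b$ in $V_i$, so that $\ell_b\in\{1,\ell\}$. For
$X\subseteq V_v$ and $Y\subseteq V_i$ let
\[
W(X,Y)=\sum_{b\in X}\sum_{y\in Y}A_i(b,y)/\ell_b.
\]
We show that, with probability $1-O(n^{-K})$,
\begin{equation}\label{hall}
W(X,Y)\ge\min\{|X|,|Y|\}\quad\text{whenever $|X|+|Y|>N$.}
\end{equation}
Mere positivity of these $W(X,Y)$ is Hall's condition, and gives $\per A_i>0$.
So the lemma will follow from \eqref{product}.

Fix $X,Y$ with $|X|+|Y|>N$, and put $j=\min\{|X|,|Y|\}$, $\beta=|Y|/N$ and
$u=j/(eN)$. We claim that, for some $\gamma=\gamma(v)>0$,
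\begin{equation}\label{moment}
\E u^{W(X,Y)}=\prod_{b\in X}\bigl(1-\beta+\beta u^{1/\ell_b}\bigr)^{k\ell_b}
\le u^{\gamma kj}.
\end{equation}

Suppose first that $\beta<1/(2v)$. Then $j=|Y|$, and $X$ contains at least
$N/(2v)$ roots from $B_i$. As $\log(1/u)\le\ell$, we have
$1-u^{1/\ell}\ge\log(1/u)/(2\ell)$. So each of these roots contributes a factor
at most $u^{k\beta/2}$, and the product is at most $u^{kj/(4v)}$.

Now suppose that $\beta\ge1/(2v)$. By convexity each factor is at most
$\theta^k$, where $\theta=1-\beta+\beta u$. We have
\[
\theta\le1-1/(4v)\qquad\text{and}\qquad\theta\le6vu.
\]
The first bound holds because $u<1/2$. For the second, if $j=|X|$ then
$1-\beta<eu$, while if $j=|Y|$ then $6vu\ge1$. Using the second bound for
$u\le(6v)^{-2}$ and the first otherwise, we get $\theta\le u^\gamma$ for small
enough $\gamma=\gamma(v)$. Since $|X|\ge j$, this proves \eqref{moment}.

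By Markov's inequality, $\Pr(W(X,Y)<j)\le u^{(\gamma k-1)j}$. For a given $j$
there are at most $2(eN/j)^{2j}=2u^{-2j}$ pairs $(X,Y)$, since one of the two
sets has size $j$ and the complement of the other has size less than $j$.
Finally, $(j/(eN))^j$ decreases with $j$ on $[1,N]$. So for $k$ large,
\eqref{hall} fails with probability at most
\[
2\sum_{j=1}^N\Bigl(\frac j{eN}\Bigr)^{(\gamma k-3)j}
\le2N(eN)^{3-\gamma k}=O(n^{-K}),
\]
as required.\qed

\section{Stars}\label{Stars}

Next we prove Lemma \ref{starlemma}. The \emph{star} $T_b$ of a root $b$ is the
set of tuples containing $b$. The stars partition $T$, and in both models the
weights on different stars are independent. Change the distribution from list to
binomial on one star at a time. It suffices to show that each of the $N$ changes
raises $\E s^{Z(w)}$ by at most $e^{-D}$.

Fix the weights outside $T_b$. Every perfect matching has exactly one tuple in
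$T_b$, so
\[
Z(w)=\sum_{t\in T_b}a_tw(t)\qquad\text{and}\qquad
s^{Z(w)}=\prod_{t\in T_b}f(t)^{w(t)},
\]
where the $a_t\ge0$ are fixed and $f(t)=s^{a_t}\in[0,1]$. Regard $f$ as a
function on $V_1\times\dots\times V_{v-1}$, and let $\alpha$ be its average.

In the list model, if the lists of $b$ have lengths $d_1,\dots,d_{v-1}$, the
expectation of $s^{Z(w)}$ is
\[
P(d_1,\dots,d_{v-1})=\E\prod_{j_1=1}^{d_1}\cdots\prod_{j_{v-1}=1}^{d_{v-1}}
f(x_{1,j_1},\dots,x_{v-1,j_{v-1}}),
\]
where the $x_{i,j}\in V_i$ are independent and uniform. Given all lists but the
$i$th, the product splits into $d_i$ independent, identically distributed
factors, one for each entry of that list. Its conditional expectation is
therefore $R^{d_i}$, where $R\ge0$ and $\E R$ is the value of $P$ with $d_i$
replaced by $1$. Jensen's inequality gives $\E R^{d_i}\ge(\E R)^{d_i}$. Applying
this for each $i$ in turn, we obtain
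\[
P(d_1,\dots,d_{v-1})\ge P(1,\dots,1)^{d_1\cdots d_{v-1}}=\alpha^D.
\]

In the binomial model the expectation is
\[
\prod_{t\in T_b}\bigl(1-\pi(1-f(t))\bigr)\le e^{-2D(1-\alpha)}
\le\alpha^D+e^{-D},
\]
since $e^{-2(1-\alpha)}$ is at most $\alpha$ when $\alpha\ge1/2$, and at most
$1/e$ otherwise. Averaging over the weights outside $T_b$ finishes the
proof.\qed

\medskip
Lemmas \ref{listlemma} and \ref{starlemma} already give the upper bound in
Shamir's problem: with high probability, a binomial random subset of $T$ of
density $\pi=O(n^{1-v}\log n)$ contains a perfect matching.

\section{Edges}\label{Edges}

We now prove Lemma \ref{edgelemma}, with
\[
h=\lceil2(K+r)/\eps\rceil\qquad\text{and}\qquad L=h^v.
\]
Let $\Gamma$ be the union of the edge sets of the $H_t$. For $g\in\Gamma$, the
indicator $\xi_g$ of $g\in E(G)$ is a $p$-coin, \emph{shared} by all the copies
that use $g$. We also give each pair $(g,t)$ with $g\in E(H_t)$ a \emph{private}
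$(p/L)$-coin $\eta_{g,t}$. All coins are independent. For $F\subseteq\Gamma$ let
\[
w^F(t)=\zeta_t\prod_{g\in E(H_t)\cap F}\xi_g
\prod_{g\in E(H_t)\setminus F}\eta_{g,t}.
\]
Then $w^\Gamma=\wg$, while $w^\emptyset$ has the distribution of $\wb$ by
\eqref{rho}. As $|\Gamma|\le n^r$, it suffices to show that adding one edge $g$
to $F$ raises $\E s^{Z(w^F)}$ by at most $n^{-K-r}$.

Call $t$ \emph{live} if $g\in E(H_t)$ and all factors of $w^F(t)$ other than
$\eta_{g,t}$ equal $1$. Let $\Lambda$ be the set of live tuples. Fix all coins
except $\xi_g$ and the $\eta_{g,t}$; this determines $\Lambda$. The weights
$w^F$ and $w^{F\cup\{g\}}$ agree outside $\Lambda$, and at $t\in\Lambda$ they
equal $\eta_{g,t}$ and $\xi_g$ respectively. If $|\Lambda|\le L$, then
\[
\Pr(\eta_{g,t}=1\text{ for some }t\in\Lambda)\le L\cdot p/L=\Pr(\xi_g=1).
\]
In this case we may couple the two models so that the event on the left implies
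the event on the right. Then $w^F\le w^{F\cup\{g\}}$ everywhere. Since
$s^{Z(w)}$ lies in $[0,1]$ and is nonincreasing in $w$, it remains only to prove
that
\begin{equation}\label{live}
\Pr(|\Lambda|>L)\le n^{-K-r}.
\end{equation}

If $|\Lambda|>L$, we can choose live tuples $t_1,\dots,t_h$ in turn so that
\[
t_i\not\subseteq U_i:=g\cup t_1\cup\dots\cup t_{i-1}.
\]
Indeed, $U_i$ has at most $h$ vertices in each part, so it contains at most $L$
tuples. We bound the expected number of such sequences.

Given $t_1,\dots,t_{i-1}$, let $I$ be the set of coordinates in which $t_i$ lies
in $U_i$. Then $I\ne[v]$, and $e(I)\ge1$ because $g\in E(H_{t_i})$. For a given
$I$ there are at most $LN^{v-|I|}$ choices of $t_i$. For $t_i$ to be live we
need $\zeta_{t_i}=1$. We also need one specified coin, of mean at most $p$, to
equal $1$ for each of the $m-e(I)$ edges of $H_{t_i}$ not contained in $U_i$.
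These edges are contained in $U_{i+1}$, so no coin is counted for two values of
$i$. Hence
\[
\Pr(|\Lambda|>L)\le\Bigl(L\sum_I\rho N^{v-|I|}p^{m-e(I)}\Bigr)^h
=\Bigl(\sum_I\frac{2DL^{m+1}}{N^{|I|-1}p^{e(I)}}\Bigr)^h,
\]
where $I$ runs over the sets in \eqref{part}. The last sum is
$O(n^{-\eps}\log n)$, and so is at most $n^{-\eps/2}$. Our choice of $h$ now
gives \eqref{live}.\qed

\section{Lower bound}\label{Lower}

The lower bound in Theorem \ref{main} is standard \cite{Ruc,Spe}, but
McDiarmid's argument \cite{McD} gives a quick proof. We show that, for any $H$,
if $n^{v-1}p^m\le(\log n)/(4v)$ then $G$ has an $H$-factor with probability
$o(1)$.

Exchange coins as in Section \ref{Edges}, but now using all copies of $H$ on
$[n]$, with $\rho=1$ and with private $p$-coins. Say that a copy is
\emph{present} if its weight is $1$. Fix all coins except those of $g$. If the
present copies not using $g$ contain a factor, the coins of $g$ are irrelevant.
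Otherwise, let $a$ be the number of live copies whose addition to these would
produce a factor. A factor uses $g$ at most once, so the chance of a factor is
$1-(1-p)^a$ with private coins and $p\mathbf 1_{\{a>0\}}$ with a shared one.
Thus sharing never helps, and we may assume that copies are present
independently, each with probability $q=p^m$.

Let $S$ count the vertices lying in no present copy. Each vertex lies in
$\Delta\le vn^{v-1}$ possible copies, and each pair of vertices in
$\Delta_2\le v^2n^{v-2}$. Therefore
$\E S=n(1-q)^\Delta\ge ne^{-2q\Delta}\ge\sqrt n$, and
\[
\E[S(S-1)]\le(\E S)^2(1-q)^{-\Delta_2}=(1+o(1))(\E S)^2.
\]
By Chebyshev's inequality $\Pr(S=0)=o(1)$. This completes the proof of Theorem
\ref{main}.\qed

\section{Counting}\label{Counting}

Since $\E\Phi(G)\le(n!/N!)p^{mN}\le\mu(n,p)$, Markov's inequality gives
$\Phi(G)\le e^n\mu(n,p)$ with probability at least $1-e^{-n}$. For the lower
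bound we first count in the list model. We use the following fact, due to
Schrijver \cite{Sch}, whose short proof we include. (It is the reason for making
$\ell$ a power of $2$.)

\begin{lemma}\label{regular}
If $\ell$ is a power of $2$, then an $\ell$-regular bipartite multigraph with
$N$ vertices on each side has at least $(\ell/e^2)^N$ perfect matchings.
\end{lemma}

\begin{proof}
We show that its edges have at least $(\ell!^2/\ell^\ell)^N$ ordered partitions
into $\ell$ perfect matchings. Taking $\ell$th roots and using
$\ell!\ge(\ell/e)^\ell$ then gives the lemma.

The case $\ell=1$ is trivial, so let $\ell=2a$. There are
$(\ell!/(2^aa!))^{2N}$ ways to pair up the edges at every vertex. Each of them
splits the edges into closed trails of even length. Coloring these alternately
red and blue gives every pair one edge of each color, so both color classes are
$a$-regular. A given coloring arises from at most $a!^{2N}$ pairings. Applying
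induction to the two color classes, we find at least
\[
\Bigl(\frac{\ell!}{2^aa!^2}\Bigr)^{2N}\Bigl(\frac{a!^2}{a^a}\Bigr)^{2N}
=\Bigl(\frac{\ell!^2}{\ell^\ell}\Bigr)^N
\]
ordered partitions.
\end{proof}

\begin{lemma}\label{weakcount}
For any $H$ and $\eps,K>0$ there is a $C$ such that, under \eqref{whole} and
\eqref{part},
\[
\Pr\bigl(\Phi(G)<e^{-Cn}\mu(n,p)\bigr)=O(n^{-K}).
\]
\end{lemma}

\begin{proof}
Fix $i<v$ and suppose that \eqref{hall} holds. Form a network with capacity
$\ell$ from a source to each root $b$, capacity $\ell A_i(b,y)/\ell_b$ from $b$
to $y\in V_i$, and capacity $\ell$ from each $y$ to a sink. Consider a cut, and
let $X$ be the part of $V_v$ on the source side and $Y$ the part of $V_i$ on the
sink side. By \eqref{hall}, its capacity is
\[
\ell\bigl(2N-|X|-|Y|+W(X,Y)\bigr)\ge\ell N.
\]
The capacities are integers, so by the max-flow min-cut theorem there is an
$\ell$-regular bipartite multigraph in which $by$ has multiplicity at most
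$\ell A_i(b,y)/\ell_b$. Lemma \ref{regular} then gives
\[
\per A_i\ge e^{-2N}\prod_b\ell_b=e^{-2N}\ell^{|B_i|}.
\]
Thus, by \eqref{product}, with probability $1-O(n^{-K})$ we have
$Z(\wl)\ge z:=e^{-2n}\ell^N$.

Now use \eqref{compare} with $s=e^{-n/z}$ to get
\[
\Pr(Z(\wg)\le z/n)\le e\,\E s^{Z(\wg)}\le e^{1-n}+O(n^{-K}).
\]
On the other hand $\E[Z(\wg)\mid G]\le\rho^N\Phi(G)$, so
$Z(\wg)\le e^n\rho^N\Phi(G)$ with probability at least $1-e^{-n}$. Hence, with
probability $1-O(n^{-K})$,
\[
\Phi(G)\ge\frac{e^{-3n}}n\Bigl(\frac\ell\rho\Bigr)^N
=\frac{e^{-3n}}n\Bigl(\frac{N^{v-1}p^m}{2k^{v-1}L^m}\Bigr)^N
\ge e^{-Cn}\mu(n,p),
\]
provided $C$ is large enough.
\end{proof}

The constant in this exponent depends on $K$. In the appendix we remove the
dependence by averaging, and obtain the following.

\begin{theorem}\label{strongcount}
For any $H$ and $\eps>0$ there is a $c$ with the following property. For every
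$K$ there is a $C$ such that, under \eqref{whole} and \eqref{part},
\[
\Pr\bigl(\Phi(G)<e^{-cn}\mu(n,p)\bigr)\le n^{-K}.
\]
\end{theorem}

Theorem \ref{count} follows, since \eqref{whole} and \eqref{part} were checked
for strictly balanced $H$ in Section \ref{Outline}.

\section{Extensions}\label{Extensions}

Let $H$ be arbitrary, and let $p\ge n^{-1/d^*(H)+\eps}$ for a fixed $\eps>0$.
Every $I\subseteq[v]$ with $e(I)\ge1$ satisfies $e(I)\le d^*(H)(|I|-1)$, and so
\[
n^{|I|-1}p^{e(I)}\ge n^{\eps e(I)}\ge n^\eps.
\]
This gives \eqref{part} and, on taking $I=[v]$, also \eqref{whole}. As $\eps$ is
arbitrary, Theorem \ref{exist} implies Theorem \ref{general}, and Theorem
\ref{strongcount} gives its counting version.

Every argument has been written for $r$-uniform hypergraphs, so Theorem
\ref{hyper} is proved as well. Corollary \ref{shamir} is the case in which $H$
is a single edge.

\appendix

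\section{Proof of Theorem \ref{strongcount}}

We may assume that $K$ is a positive integer. A bound $O(n^{-K})$ is enough,
since we can then replace $K$ by $K+1$. Let $C_1\le C_K$ be constants given by
Lemma \ref{weakcount} for the parameters $(\eps/2,1)$ and $(\eps/2,K)$
respectively. Put $J=\lceil2KC_K\rceil$, and write $n=n_1+\dots+n_J$, where each
$n_i$ is a multiple of $v$ between $n/(2J)$ and $2n/J$. If $C=(2J)^vC_K$, then
\eqref{whole} and \eqref{part} remain true with $(n_i,\eps/2,C_K)$ in place of
$(n,\eps,C)$.

Consider the ordered partitions $(U_1,\dots,U_J)$ of $[n]$ with $|U_i|=n_i$.
Their number is $n!/\prod n_i!\ge(J/(2e))^n$. Call such a partition \emph{good}
if
\begin{align*}
\Phi(G[U_i])&\ge e^{-C_Kn_i}\mu(n_i,p)\quad\text{for all $i$, and}\\
\Phi(G[U_i])&\ge e^{-C_1n_i}\mu(n_i,p)\quad\text{for all but at most $K$ values
of $i$.}
\end{align*}
For a fixed partition and a fixed $i$, these inequalities fail with
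probabilities $O(n^{-K})$ and $O(n^{-1})$ respectively. The $G[U_i]$ are
independent, so the partition is good with probability $1-O(n^{-K})$. By
Markov's inequality, with probability $1-O(n^{-K})$ at least half of the
partitions are good.

Combining factors of the parts of a good partition gives at least
\[
e^{-C_1n-2KC_Kn/J}\prod_i\mu(n_i,p)\ge e^{-(C_1+1)n}(2J)^{N-n}\mu(n,p)
\]
factors of $G$. A given factor arises from at most $J^N$ partitions, since each
of its $N$ copies must lie within one part. The powers of $J$ now cancel:
\[
\Phi(G)\ge\frac12\Bigl(\frac J{2e}\Bigr)^nJ^{-N}e^{-(C_1+1)n}(2J)^{N-n}\mu(n,p)
\ge e^{-(C_1+4)n}\mu(n,p).
\]
So we may take $c=C_1+4$.\qed

\end{document}
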